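\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{A short proof of strong toroidalization for morphisms of 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:X\to Y$ be a dominant morphism of nonsingular varieties over an algebraically closed field $k$ of characteristic zero. Let $D_Y$ and $D_X=f^{-1}(D_Y)$ be simple normal crossings (SNC) divisors such that $f$ is smooth outside of $D_X$. One calls $f$ toroidal when it is formally isomorphic, at every point, to a toric morphism, with $D_X$ and $D_Y$ as the toric boundaries (\cite{KKMS}, \cite{AK}). A strong toroidalization of $f$ is a commutative diagram
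\begin{equation}\label{square}
\begin{array}{rcl}
X_1&\stackrel{f_1}{\longrightarrow}&Y_1\\
\Phi\downarrow&&\downarrow\Psi\\
X&\stackrel{f}{\longrightarrow}&Y
\end{array}
\end{equation}
in which $f_1$ is toroidal and $\Phi$, $\Psi$ are products of possible blow ups. Here a blow up is possible if its center is nonsingular, lies in the preimage of $D_Y$, and makes SNCs with it. Problem 6.2.1 of \cite{AKMW} asks whether such a diagram always exists.

The answer is positive if $Y$ is a curve \cite{H}, and for morphisms of surfaces (\cite{CP}, \cite{AKMW}). When $X$ is a 3-fold the problem was solved by Cutkosky. He treated morphisms to surfaces in \cite{C1}, and later simplified that proof in \cite{C6}. His proof for birational morphisms of 3-folds \cite{C3} uses \cite{C1} to prepare the morphism, and then runs the induction on the invariant $\tau$ of \cite{C2}. He extended the result to dominant morphisms in \cite{C4} and \cite{C5}. These proofs follow many local normal forms through long sequences of blow ups, and we know of no others.

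We give a short proof of Cutkosky's theorem which uses none of this work. It applies to dominant morphisms at almost no extra cost.

\begin{Theorem}\label{main}
Suppose that $f:X\to Y$ is a dominant projective morphism of nonsingular 3-folds over $k$, that $D_Y$ and $D_X=f^{-1}(D_Y)$ are SNC divisors, and that $f$ is smooth outside of $D_X$. Then there is a commutative diagram (\ref{square}) in which $\Phi$ and $\Psi$ are products of possible blow ups of points and curves, and $f_1$ is toroidal for $D_{X_1}=\Phi^{-1}(D_X)$ and $D_{Y_1}=\Psi^{-1}(D_Y)$.
\end{Theorem}

The case of a birational morphism of projective 3-folds is the main theorem, Theorem 1.1, of \cite{C3}. As in that paper, there is a consequence for singular varieties.

\begin{Theorem}\label{singular}
Suppose that $f:X\to Y$ is a morphism of proper 3-folds over $k$ which is an isomorphism above a nonsingular dense open set $U\subset Y$. Then there is a commutative diagram (\ref{square}) in which $\Phi$ and $\Psi$ are products of blow ups of nonsingular subvarieties above $Y-U$, the varieties $X_1$ and $Y_1$ are nonsingular, the complements of $U$ in them are SNC divisors, and $f_1$ is toroidal for these divisors.
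\end{Theorem}

Like Cutkosky, we first prepare the morphism and then toroidalize it. The first stage is the next theorem, whose terms are explained in Sections 2 and 3.

\begin{Theorem}\label{prep}
Suppose that $f$ is as in Theorem \ref{main}, that $Y$ is quasi-projective, and that $h$ is a boundary function on $Y$. Then there are an open neighborhood $V$ of $\Sigma(f)$ and a product of possible blow ups $X'\to f^{-1}(V)$, with centers above $\Sigma(f)$, such that $X'\to V$ is prepared.
\end{Theorem}

The method is as follows. The sheaves of logarithmic vector fields satisfy $T_X\subset f^*T_Y$, and $f$ is toroidal if equality holds. Locally on $Y$, let $\cG$ be the sheaf of vector fields which kill an equation of $D_Y$. Preparation supplies a line bundle $\cL$ such that
$$
0\subset\cL\subset\cG\subset T
$$
is a filtration by subbundles on both $X$ and $Y$. The quotients $T/\cG$ already agree. We make the bundles $\cL$ agree, and then the bundles $\cG/\cL$, by one argument used twice. We blow up $Y$ until it dominates $X$ (up to a finite cover), and lift each blow up to $X$. The key point, Lemma \ref{lift}, is that at every point of the new source, the line bundle in question is the pull back either of the one on the old source or of the one on the new target. By domination, the first alternative implies the second. The preparation comes from the same rank one calculus together with Bertini's theorem.

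Several ingredients are due to others. Principalization along a line field, by way of the chain of derivatives of an ideal, is due to Belotto da Silva \cite{B1}. Lemmas \ref{oneblowup}--\ref{chain} are his argument, carried out modulo a subbundle. He also proved the analytic form of Lemma \ref{equiv} in \cite{B2}; see \cite{ABTW} for weighted blow ups. Lemma \ref{fitting} principalizes a logarithmic Fitting ideal. For resolutions of 3-folds this was done, by a different and longer argument, by Belotto da Silva, Bierstone, Grandjean and Milman \cite{BBGM}, who proposed it as a step towards toroidalization. The device of working above an open subset of $Y$ and then closing up the centers comes from \cite{C3}. What we believe to be new is Lemma \ref{lift} with its use in Theorem \ref{step}, and the proof of preparation.

Apart from standard facts, such as Bertini's theorem and Abhyankar's lemma, the proof of Theorem \ref{main} quotes only functorial principalization of ideals and Popescu's theorem. Both are stated in Section 2.

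Toroidalization reduces the factorization of birational maps of 3-folds to the toric case (Corollaries 1.4 and 1.5 of \cite{C3}). Tschinkel and Zhang \cite{TZ} have recently proved Oda's conjecture in dimension three, and they deduce strong factorization for 3-folds from Cutkosky's theorem. Theorem \ref{main} supplies this step.

\section{Notation}

A {\it pair} is a nonsingular 3-fold $X$ with a SNC divisor $D_X$. An $r$-point is a closed point lying on exactly $r$ components of $D_X$. The {\it strata} are the connected components of the loci of $r$-points. A {\it morphism of pairs} is a dominant morphism $f:X\to Y$ with $D_X=f^{-1}(D_Y)$ as sets, which is \'etale outside of $D_X$.

A {\it possible center} is a nonsingular closed subset $Z\subset D_X$ such that at each of its points, $Z$ and the components of $D_X$ are coordinate subspaces for some regular parameters. Its ideal sheaf is $I_Z$. Its blow up is a pair, with the preimage of $D_X$ as divisor. We allow $Z$ to be disconnected and to have divisorial components. This is harmless, since the components can be blown up one at a time and the divisors omitted.

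An {\it ideal} on a pair $X$ will always mean a coherent ideal sheaf which is trivial outside of $D_X$. A {\it monomial} is a local regular function which is a unit outside of $D_X$. Thus invertible ideals are locally generated by monomials. When the variety is clear, we keep the same letter for the pull back of an ideal.

We write $T_X$ for the sheaf of {\it logarithmic} vector fields, the dual of $\Omega^1_X(\log D_X)$. Vanishing of a vector field means vanishing as a section of this bundle. For a morphism of pairs $f:X\to Y$, derivations of $k(Y)$ extend uniquely to $k(X)$. Inside $\operatorname{Der}_k k(X)$ we then have
$$
T_X\subset f^*T_Y,
$$
with equality outside of $D_X$. The {\it transform} of a subbundle $\cF_Y\subset T_Y$ is $\cF_X=T_X\cap f^*\cF_Y$. It consists of the sections of $T_X$ which lie generically in $f^*\cF_Y$.

An ideal $K$ is {\it invariant} under a vector field $\xi$ if $\xi K\subset K$. It is invariant under a sheaf of vector fields if it is invariant under all local sections. Invertible ideals are $T$-invariant, and so are sums and pull backs of $T$-invariant ideals.

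We use Hironaka's theorem in the following form, which is the case $m=1$ of Theorem 3.69 \cite{Ko}.

\begin{Theorem}\label{hironaka}
Suppose that $W$ is a nonsingular variety of any dimension, $D$ is a SNC divisor with ordered components, and $K$ is a nonzero coherent ideal sheaf. To these data one can assign a sequence of blow ups $W_n\to\cdots\to W_0=W$, whose centers $Z_i\subset W_i$ are nonsingular and make SNCs with the union of the preimage of $D$ and the exceptional divisors, together with ideal sheaves $K_i$ on $W_i$ such that
$$
K_0=K,\qquad K_i\subset I_{Z_i},\qquad K_i\cO_{W_{i+1}}=I_{Z_i}K_{i+1},\qquad K_n=\cO_{W_n}.
$$
The assignment commutes with pull back by smooth morphisms, up to deleting empty centers.
\end{Theorem}

We call this sequence {\it the principalization of $K$}. For an ideal on a pair it is a product of possible blow ups.

\begin{Lemma}\label{equiv}
Suppose that $\xi$ is a section of $T_X$ on an open set $U$. The following hold above $U$.
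\begin{enumerate}
\item[1.] If $X'\to X$ is the blow up of a possible center whose ideal is $\xi$-invariant, then $\xi$ is a section of $T_{X'}$.
\item[2.] If $X'\to X$ is the principalization of a $\xi$-invariant ideal $K$, then the ideals of all of the centers are $\xi$-invariant, and $\xi$ is a section of $T_{X'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. For $e,g\in I_Z$ we have $\xi(g/e)=\xi g/e-(g/e)(\xi e/e)$, so $\xi$ is regular on $X'$. A local equation $u$ of $D_X$ vanishes on all components of $D_{X'}$, and $\xi u/u$ is regular. Hence $\xi$ is logarithmic.

2. We may assume that $X=U=\Spec B$. Let $\phi_0,\phi_1:B\to B[[s]]$ be the inclusion and $\exp(s\xi)$. The ideal $K$ has the same extension under both maps, and so does the ideal of each component of $D_X$. Popescu's theorem \cite{P} says that a regular Noetherian $k$-algebra, such as $B[[s]]$, is a filtered colimit of smooth $k$-algebras. So there are a nonsingular variety $W$, a morphism $\iota:\Spec B[[s]]\to W$, and morphisms $\psi_0,\psi_1:W\to X$ such that $\psi_j\iota$ is given by $\phi_j$, and such that $K$ and the components of $D_X$ have the same pull backs under $\psi_0$ and $\psi_1$.

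The restriction of $\iota$ to $s=0$ is a section of both $\psi_j$. After shrinking $W$ around this section, both $\psi_j$ are therefore smooth and surjective. By Theorem \ref{hironaka}, the two pull backs to $W$ of the principalization $(X_i,Z_i)$ of $K$ coincide. Pull back further to $X\times S$, where $S=\Spec k[s]/(s^2)$. We find that the automorphism $1+s\xi$ of $X\times S$ lifts to an automorphism of $X_i\times S$ which preserves $Z_i\times S$. This says that $\xi$ is regular on $X_i$ and preserves $I_{Z_i}$. The last assertion follows from 1.
\end{proof}

\section{Toroidal morphisms and prepared morphisms}

A morphism of pairs $f:X\to Y$ is {\it log \'etale} at the points where $T_X=f^*T_Y$. If $f$ is proper, let $\Sigma(f)\subset D_Y$ be the image of the closed set where it is not log \'etale. By Lemma \ref{equiv}, the blow up of a $T$-invariant center and the principalization of a $T$-invariant ideal are log \'etale. The next lemma is well known (cf. \cite{Ka}).

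\begin{Lemma}\label{logetale}
Suppose that $f:X\to Y$ is a morphism of pairs.
\begin{enumerate}
\item[1.] If $f$ is log \'etale at $p$, then $f$ is toroidal at $p$.
\item[2.] $f$ is log \'etale at a general point of each component of $D_X$ which it does not contract. If $f$ is proper, then $\dim\Sigma(f)\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $x_1,\dots,x_r$ define the components of $D_X$ at $p$. Let $u_1,u_2,u_3$ be regular parameters at $f(p)$ such that $u_1\cdots u_l$ defines $D_Y$. For $i\le l$ write $u_i=\gamma_ix^{a_i}$, with $\gamma_i$ a unit and $a_i\in{\bf N}^r$. The forms $du_i/u_i$ $(i\le l)$ and $du_i$ $(i>l)$ are a basis of the logarithmic forms at $p$. Taking residues shows that the $a_i$ span ${\bf Q}^r$, so we may assume that $a_1,\dots,a_r$ are independent.

Units of $\hat\cO_{X,p}$ have roots of all orders. After multiplying the $x_j$ by units, we thus have $\gamma_1=\cdots=\gamma_r=1$. Set $x_i=\gamma_i-\gamma_i(p)$ for $r<i\le l$, and $x_i=u_i$ for $i>l$. Then the forms $dx_i/x_i$ $(i\le r)$ and $dx_i$ $(i>r)$ are again a basis, so $x_1,x_2,x_3$ are regular parameters. We have
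$$
u_i=x^{a_i}\ \ (i\le r),\qquad u_i=x^{a_i}(\gamma_i(p)+x_i)\ \ (r<i\le l),\qquad 1+u_i=1+x_i\ \ (i>l).
$$
This is a formal germ of a toric morphism ${\bf A}^r\times{\bf G}_m^{3-r}\to{\bf A}^l\times{\bf G}_m^{3-l}$.

2. At a general point of such a component we have $r=l=1$, and $x_1,u_2,u_3$ are regular parameters by generic smoothness. As $du_1/u_1$ has nonzero residue, $f$ is log \'etale there. The locus where $f$ is not log \'etale is the zero set of a determinant, so it is a union of contracted components of $D_X$.
\end{proof}

A {\it boundary function} on a pair $Y$ is a regular function $h$ with zero set $D_Y$ such that the logarithmic form $dh/h$ vanishes nowhere. The last condition is automatic along $D_Y$, where the residues are positive integers. Hence $h$ is also a boundary function on $X$ for every morphism of pairs $f:X\to Y$, and
$$
\cG_X=\{\xi\in T_X\mid \xi h=0\}
$$
is a subbundle of rank 2. It is closed under the Lie bracket, and it is the transform of $\cG_Y$. Since $dh/h$ trivializes $T/\cG$ on both $X$ and $Y$,
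\begin{equation}\label{crit}
f\text{ is log \'etale exactly where }\cG_X=f^*\cG_Y.
\end{equation}
We also note that
\begin{equation}\label{span}
\cG_X\text{ spans the tangent space of the stratum at each }p\in D_X.
\end{equation}
Indeed $T_X$ does so. If $x_1$ defines a component of $D_X$ at $p$, then any section of $T_X$ can be moved into $\cG_X$ by subtracting a multiple of $x_1\partial/\partial x_1$, and this does not change its ordinary tangent vector at $p$.

\begin{Definition}
Suppose that a boundary function on $Y$ is given. A morphism of pairs $f:X\to Y$ is {\it prepared} if there is a line subbundle $\cL_Y\subset\cG_Y$ whose transform $\cL_X$ is a subbundle of $\cG_X$.
\end{Definition}

We borrow the word from \cite{C2}, where it means roughly that $f$ becomes toroidal after a local projection of $Y$ to a surface. Here $\cL$ takes the place of the tangents to the fibers of that projection.

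\section{Blow ups adapted to a flag}

\begin{Definition}
A {\it flag} on a pair $Y$ consists of subbundles $\cE_Y\subset\cF_Y$ of $T_Y$ such that $\cF_Y$ is closed under the Lie bracket and $\cF_Y/\cE_Y$ has rank 1. A morphism of pairs $f:X\to Y$ {\it respects} the flag if $\cE_X=f^*\cE_Y$ and $\cF_X$ is a subbundle of $T_X$.
\end{Definition}

In this case $\cE_X\subset\cF_X$ is a flag on $X$, and there is an invertible ideal $R_{X/Y}$ with
$$
\cF_X/\cE_X=R_{X/Y}\cdot f^*(\cF_Y/\cE_Y).
$$
These ideals multiply under composition of morphisms.

For an $\cE$-invariant ideal $K$, let $K^+$ be the ideal generated by $K$ and the derivatives $\delta g$, with $\delta\in\cF$ and $g\in K$. It is again $\cE$-invariant, because $\xi\delta g=\delta\xi g+[\xi,\delta]g$. The operation $K\mapsto K^+$ commutes with sums. If $M$ is an invertible ideal and $X\to Y$ respects the flag, then the Leibniz rule gives
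\begin{equation}\label{leibniz}
(MK)^+=MK^+,\qquad (K\cO_X)^+=K\cO_X+R_{X/Y}\,K^+\cO_X.
\end{equation}

A possible center $Z$, or its blow up, is {\it adapted} if $I_Z$ is $\cE$-invariant and either $I_Z^+=I_Z$ or $I_Z^+=\cO$.

\begin{Lemma}\label{oneblowup}
The blow up $\pi:X'\to X$ of an adapted center $Z$ respects the flag. We have $R_{X'/X}=\cO_{X'}$ if $I_Z^+=I_Z$, and $R_{X'/X}=I_Z\cO_{X'}$ if $I_Z^+=\cO_X$.
\end{Lemma}

\begin{proof}
By Lemma \ref{equiv} we have $\pi^*\cE_X\subset T_{X'}$. In the first case also $\pi^*\cF_X\subset T_{X'}$, and we are done.

In the second case let $p'$ be a point above $p\in Z$. Choose $t\in I_Z$ and $\delta\in\cF_X$ such that $\delta t$ is a unit at $p$. Then $\delta$ generates $\cF_X/\cE_X$ at $p$. Let $e\in I_Z$ generate $I_Z\cO_{X',p'}$. The vector field $e\delta$ preserves $I_Z$, so it lies in $T_{X'}$. It does not vanish at $p'$, since the logarithmic form
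$$
dt/e=d(t/e)+(t/e)\,de/e
$$
takes the value $\delta t$ on it. On the fibers at $p'$, the map $T_{X'}\to\pi^*T_X$ kills $e\delta$ and is injective on $\pi^*\cE_X$. So $\pi^*\cE_X$ and $e\delta$ span a subbundle of $T_{X'}$, which must be $\cF_{X'}$.
\end{proof}

\begin{Lemma}\label{move}
Suppose that $K$ is an $\cE$-invariant ideal on $X$ with $K^{++}=K^+$. Let $X_0\to X$ be the principalization of $K^+$, write $K\cO_{X_0}=K^+K_0$, and let $X'\to X_0$ be the principalization of $K_0$. Then $X'\to X$ is a product of adapted blow ups. On $X'$ the ideals $K$ and $K^+$ are invertible, and $K=R_{X'/X}K^+$.
\end{Lemma}

\begin{proof}
The centers of $X_0\to X$ are $\cF$-invariant by Lemma \ref{equiv}. So they are adapted, and $R_{X_0/X}=\cO$. The ideal $K_0$ is $\cE$-invariant, and $K_0^+=\cO$ by (\ref{leibniz}).

Let $Z_i$ and $K_i$ be the centers and ideals in the principalization of $K_0$. They are $\cE$-invariant, by Lemma \ref{equiv} again. Assume that $K_i^+=\cO$. Since $K_i\subset I_{Z_i}$, we have $I_{Z_i}^+=\cO$, so $Z_i$ is adapted. On its blow up, (\ref{leibniz}) and Lemma \ref{oneblowup} give
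$$
I_{Z_i}K_{i+1}^+=I_{Z_i}K_{i+1}+I_{Z_i}=I_{Z_i},
$$
so $K_{i+1}^+=\cO$. By induction all of the centers are adapted, and on $X'$ we have $R_{X'/X}=\prod I_{Z_i}=K_0$.
\end{proof}

\begin{Lemma}\label{chain}
Suppose that $J$ is an $\cE$-invariant ideal on $X$. Then there is a product of adapted blow ups which makes $J$ invertible.
\end{Lemma}

\begin{proof}
Define the {\it chain} of $J$ by $J_0=J$ and $J_{i+1}=J_i^+$. It is increasing, so $J_{d+1}=J_d$ for some $d\ge1$. Apply Lemma \ref{move} to $K=J_{d-1}$, and put $R=R_{X'/X}$. If $d=1$ we are done. Otherwise, by (\ref{leibniz}), the chain of $J\cO_{X'}$ is
$$
J'_j=J_0+RJ_1+\cdots+R^jJ_j.
$$
Since $RJ_d=J_{d-1}$ on $X'$, we have $J'_d=J'_{d-1}$. We conclude by induction on $d$.
\end{proof}

\begin{Lemma}\label{lift}
Suppose that $f:X\to Y$ respects a flag, and that $Y'\to Y$ is a product of adapted blow ups. Then there is a product of adapted blow ups $X'\to X$ such that $f$ lifts to a morphism $X'\to Y'$ which respects the flag, and
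\begin{equation}\label{coprime}
R_{X'/X}+R_{X'/Y'}=\cO_{X'}.
\end{equation}
\end{Lemma}

\begin{proof}
First let $Y'\to Y$ be the blow up of a single center $Z$. Put $K=I_Z\cO_X$ and $R=R_{X/Y}$. By (\ref{leibniz}), $K^+=K$ if $I_Z^+=I_Z$, and $K^+=K+R$ if $I_Z^+=\cO_Y$. As $R^+=R$, we have $K^{++}=K^+$ in both cases. Let $X'\to X$ be given by Lemma \ref{move}. Then $K\cO_{X'}$ is invertible, so $X'\to Y'$ is a morphism. It respects the flag because $X'\to Y$ and $Y'\to Y$ do, and on $X'$ we have
\begin{equation}\label{tower}
R_{X'/X}\,R_{X/Y}=R_{X'/Y'}\,R_{Y'/Y}.
\end{equation}
In the first case $R_{X'/X}=R_{Y'/Y}=\cO$, so $R_{X'/Y'}=R$. In the second case $R_{Y'/Y}=K$, so
$$
R_{X'/X}=K\,(K+R)^{-1},\qquad R_{X'/Y'}=R\,(K+R)^{-1}.
$$
In both cases (\ref{coprime}) holds, and $R_{X/Y}\subset R_{X'/Y'}$.

For a sequence $Y_n\to\cdots\to Y_0=Y$, construct $X_i\to Y_i$ one step at a time. On $X_n$ the ideal $R_{X_n/Y_n}$ contains every $R_{X_i/Y_i}$. Hence it is comaximal with every $R_{X_i/X_{i-1}}$, and so with their product $R_{X_n/X}$.
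\end{proof}

\begin{Remark}\label{local}
We will use two features of these constructions.

1. The blow ups of Lemma \ref{chain} are defined in terms of the ideals $J_0,\dots,J_d$ alone, since $R=J_{d-1}J_d^{-1}$. The proof that they are adapted is local on $X$. So the lemma applies when flags are given only on the sets of an open cover, provided that the resulting chains of $J$ glue.

2. If $K$ in Lemma \ref{move} is $T$-invariant on an open set $U$, then $K^+=K$ and $K_0=\cO$ above $U$. By Lemma \ref{equiv}, all of the centers are then $T$-invariant above $U$. It follows that the same is true in Lemma \ref{chain} if $J$ is $T$-invariant on $U$, and in Lemma \ref{lift} if the centers of $Y'\to Y$ are $T$-invariant above $U$.
\end{Remark}

\section{Preparation}

This section contains the proof of Theorem \ref{prep}, whose hypotheses we assume. Put $\Sigma=\Sigma(f)$. Every ideal that we principalize here is trivial above $Y-\Sigma$, so all centers will lie above $\Sigma$.

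For a nowhere vanishing local section $\partial$ of $\cG_X$, let $A(\partial)$ be the ideal generated by its coordinates in a basis of $f^*\cG_Y$. Equivalently, $A(\partial)$ is generated by the functions $\eta(\partial)$, where $\eta$ runs through a local basis of the logarithmic 1-forms on $Y$. Let $I_X$ be the ideal generated by the entries of a matrix of the inclusion $\cG_X\subset f^*\cG_Y$. Thus $I_X=A(\partial)+A(\delta)$ for any local basis $\partial,\delta$ of $\cG_X$.

Near a point where $I_X$ is invertible, one entry of the matrix divides the others. So there are bases $\partial_1,\partial_2$ of $\cG_X$ and $\xi_1,\xi_2$ of $f^*\cG_Y$, and monomials $m,n$, with
\begin{equation}\label{diag}
\partial_1=m\,\xi_1,\qquad\partial_2=mn\,\xi_2.
\end{equation}
We will twice use the following identity for a 1-form $\eta$:
\begin{equation}\label{cartan}
\partial(\eta(\delta))-\delta(\eta(\partial))=\eta([\partial,\delta])+d\eta(\partial,\delta).
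\end{equation}

The bundle $\cG_X$ need not have a line subbundle. The next lemma is a substitute for one.

\begin{Lemma}\label{aux}
There are ideals $A_0\subset A_1\subset\cdots$ on $X$ such that near each point, $\cG_X$ has a nowhere vanishing section $\partial$ for which $(A_i)$ is the chain of $A(\partial)$ with respect to the flag $0\subset\cO_X\partial$.
\end{Lemma}

\begin{proof}
Call this chain the chain of $\partial$. It is unchanged if $\partial$ is multiplied by a unit, and it is trivial outside of $D_X$.

As $X$ is quasi-projective, there are a line bundle $H$ and a finite dimensional space of sections of $\cG_X\otimes H$ which generates the 1-jets at every point. The ideal $I_X$ is invertible at the generic points of $D_X$. So we can cover $D_X$, apart from a closed set $C$ of dimension $\le1$, by finitely many open sets which contain no 2-points or 3-points, on which $H$ is trivial and (\ref{diag}) holds. On these sets write a section as $\sigma=a\partial_1+b\partial_2$.

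At a 1-point $p$, the field $\partial_2$ gives a nonzero ordinary tangent vector by (\ref{span}). Hence
$$
a(p)=b(p)=(\partial_2a)(p)=0
$$
are three independent linear conditions on $\sigma$. Since $\dim D_X=2$, a general $\sigma$ satisfies them at no point of $D_X-C$. A similar count shows that a general $\sigma$ has no zeros on $C$ and only finitely many on $D_X$. Fix such a $\sigma$. Away from these finitely many points, we take the chain of $\sigma$ near $D_X$ and the trivial chain elsewhere.

Let $p\in D_X$ be a zero of $\sigma$, and work in a neighborhood where $\partial_2a$ is a unit. For any function $c$, the chain of $\partial=a\partial_1+c\partial_2$ is
$$
m\,(a,n)\subset(m)\subset(m)\subset\cdots
$$
wherever $\partial$ does not vanish. Indeed $A(\partial)=m\,(a,nc)$, so this is clear where $a$ is a unit. Where $a$ vanishes, $c$ is a unit, and so is $\partial a=a\,\partial_1a+c\,\partial_2a$. Taking $c=b$ and $c=1$, we see that the chain of $\sigma$ extends across $p$ as the chain of $a\partial_1+\partial_2$.
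\end{proof}

\begin{Lemma}\label{fitting}
There is a product of possible blow ups $X'\to X$, with centers above $\Sigma$, such that $I_{X'}$ is invertible.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{chain} to the chain of Lemma \ref{aux}, as permitted by 1 of Remark \ref{local}. The transform of each $\cO_X\partial$ is a subbundle. It is locally generated by $\rho\partial$ for a monomial $\rho$, and $A(\rho\partial)=\rho A_0$ is invertible. Replacing $X$, we may therefore assume that near each point $\cG_X$ has a basis $\partial,\delta$ with $A(\partial)$ invertible.

Then $I_X$ is $\partial$-invariant. To see this, let $\eta$ run through a local basis of logarithmic forms on $Y$ which are closed. All logarithmic derivatives of $\eta(\partial)$ lie in the invertible ideal $A(\partial)$, and so $\partial(\eta(\delta))\in I_X$ by (\ref{cartan}).

Let $X_0\to X$ be the principalization of $I_X$. By Lemma \ref{equiv}, $\partial$ is a section of $\cG_{X_0}$. As $\cG_{X_0}$ is contained in the pull back of $\cG_X$, it has local bases $\partial,r\delta$ with $r$ a monomial. Hence
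$$
I_{X_0}=A(\partial)+rA(\delta)=A(\partial)+rI_X
$$
is locally a sum of two invertible ideals, and so it is $T$-invariant. Its principalization $X'\to X_0$ is thus log \'etale, and $I_{X'}=I_{X_0}\cO_{X'}$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prep}]
By Lemma \ref{fitting} we may assume that $I_X$ is invertible. Choose a line bundle $H$ on $Y$ and a finite dimensional space of sections which generates $\cG_Y^\vee\otimes H$, and let $\omega$ be a general member. Since $\dim\Sigma\le1$, the open set $V$ where $\omega$ does not vanish contains $\Sigma$. Replace $Y$ by $V$, and let $\cL_Y=\ker\omega$. The transform $\cL_X$ is the kernel of $\omega$ on $\cG_X$. It therefore suffices to make the ideal $\omega(\cG_X)$ invertible, where $H$ is trivialized locally.

Use a finite open cover of $X$, chosen independently of $\omega$, on which $H$ is trivial and (\ref{diag}) holds. Put $t=\omega(\xi_1)$ and $s=\omega(\xi_2)$. These functions have no common zero, so
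$$
\omega(\cG_X)=m\,(t,ns)=I_XK,\qquad\text{where }K=(t,n).
$$
In particular $K$ is a globally defined ideal. Consider the local flag $\cO_X\partial_2\subset\cG_X$. We claim that $K$ is $\partial_2$-invariant and that $K^+=\cO_X$.

Extend $\omega$ locally to a logarithmic 1-form on $Y$. By (\ref{cartan}),
$$
\partial_2(mt)=\partial_1(mns)-\omega([\partial_1,\partial_2])-m^2n\,d\omega(\xi_1,\xi_2)\in mK.
$$
Hence $\partial_2t\in K$. As $\partial_2n\in(n)$, this proves the first claim. Next, $t$ is a general member of a base point free linear system. By Bertini's theorem, its restriction to each stratum has nonzero differential at each of its zeros. By (\ref{span}), at each point of $D_X$ where $t=0$, some derivative of $t$ along $\cG_X$ is a unit. This proves the second claim.

Let $X_0\to X$ be the principalization of $K$, and let $\rho$ be a local generator of $K\cO_{X_0}$. By Lemma \ref{move}, the fields $\rho\partial_1,\partial_2$ are a basis of $\cG_{X_0}$. So
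$$
\omega(\cG_{X_0})=m\,(\rho t,ns)=m\,(\rho^2,n).
$$
For the second equality, note that where $t$ is a unit so is $\rho$. Elsewhere $s$ is a unit, and $(\rho t,n)=(\rho t,\rho n,n)=(\rho^2,n)$.

Since $m$, $n$ and $\rho$ are monomials, the ideal $\omega(\cG_{X_0})$ is $T$-invariant. Its principalization $X'\to X_0$ is log \'etale, so $\omega(\cG_{X'})=\omega(\cG_{X_0})\cO_{X'}$ is invertible.
\end{proof}

\section{Toroidalization}

We now prove Theorems \ref{main} and \ref{singular}. The first lemma provides the ideal to be principalized on $Y$. When $f$ is birational, it is simply an ideal $f_*\cO_X(-E)$ whose blow up is $X$, and assertion 2 holds because $Y_1\to Y$ factors through $X$.

\begin{Lemma}\label{norm}
Suppose that $f:X\to Y$ is a projective morphism of quasi-projective pairs. Then there is an ideal $J$ on $Y$ with the following properties.
\begin{enumerate}
\item[1.] If a section $\xi$ of $T_Y$ on an open set $U$ lies in $T_X$ on $f^{-1}(U)$, then $J$ is $\xi$-invariant on $U$.
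\item[2.] Let (\ref{square}) be any commutative diagram in which $\Phi,\Psi$ are products of possible blow ups and $J\cO_{Y_1}$ is invertible. Then $f_1^*T_{Y_1}\subset\Phi^*T_X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\overline X$ be the normalization of $Y$ in $k(X)$. The morphism $\pi:X\to\overline X$ is an isomorphism above $Y-D_Y$. By Abhyankar's lemma, a normal finite cover branched along a SNC divisor has quotient singularities, so $\overline X$ is ${\bf Q}$-factorial. Let $H$ be an ample effective divisor on $X$ with no $\pi$-exceptional component, and let $E$ be a sufficiently divisible multiple of $\pi^*\pi_*H-H$. Then $E$ is effective and supported on $D_X$, and $-E$ is $\pi$-ample. So $X$ is the blow up of $\overline J=\pi_*\cO_X(-E)$.

Regard $\overline J$ as a sheaf on $Y$. Let $J$ be generated by the norms $\Nm(g)$, from $k(X)$ to $k(Y)$, of its local sections $g$.

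1. Since $\xi\in T_X$, it preserves $\overline J$. So $\Nm(g+\lambda\,\xi g)\in J$ for all $\lambda\in k$. The coefficients of this polynomial in $\lambda$ therefore lie in $J$, and the linear coefficient is $\xi\Nm(g)$.

2. Let $\overline X_1$ be the normalization of $Y_1$ in $k(X)$. Locally on $Y_1$, the ideal $J$ is generated by a single $\Nm(g)$. For any $g'\in\overline J$, the characteristic polynomial of $g'/g$ is $\Nm(\lambda g-g')/\Nm(g)$, which has coefficients in $\cO_{Y_1}$. So $g'/g$ is regular on $\overline X_1$. Thus $\overline J$ is invertible on $\overline X_1$, and $\Phi$ factors as $X_1\to\overline X_1\to X$.

By 2 of Lemma \ref{logetale}, after removing a closed set of codimension $\ge2$ from $\overline X_1$ we obtain a pair $W$ which is log \'etale over $Y_1$. On $W$ the pull back of $T_{Y_1}$ is $T_W$, which lies in the pull back of $T_X$. This inclusion of vector bundles extends to the normal variety $\overline X_1$, and we pull it back to $X_1$.
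\end{proof}

\begin{Theorem}\label{step}
Suppose that $f:X\to Y$ is a projective morphism of quasi-projective pairs which respects a flag $\cE_Y\subset\cF_Y$. Then there is a commutative diagram (\ref{square}), with $\Phi,\Psi$ products of adapted blow ups, such that $\cF_{X_1}=f_1^*\cF_{Y_1}$. All of the centers are $T$-invariant above $Y-\Sigma(f)$.
\end{Theorem}

\begin{proof}
The ideal $J$ of Lemma \ref{norm} is $\cE$-invariant, and it is $T$-invariant on $Y-\Sigma(f)$. Construct $\Psi$ by applying Lemma \ref{chain} to $J$, and then construct $\Phi$ by Lemma \ref{lift}. The statement about the centers is 2 of Remark \ref{local}.

By Lemma \ref{norm} we have $f_1^*T_{Y_1}\subset\Phi^*T_X$. As $\cF_X$ is a subbundle, it follows that $f_1^*\cF_{Y_1}\subset\Phi^*\cF_X$. This means that $R_{Y_1/Y}\subset R_{X/Y}$ on $X_1$, and so $R_{X_1/X}\subset R_{X_1/Y_1}$ by (\ref{tower}). But the sum of these two ideals is $\cO_{X_1}$ by (\ref{coprime}). Hence $R_{X_1/Y_1}=\cO_{X_1}$.
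\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Sigma=\Sigma(f)$. Let $V\subset Y$ be a quasi-projective open set on which $D_Y$ is the zero set of a regular function $h$. We will construct a diagram (\ref{square}), with $\Phi,\Psi$ products of possible blow ups, such that $f_1$ is log \'etale above $V\cup(Y-\Sigma)$.

This suffices. Cover $Y$ by finitely many affine open sets on which $D_Y$ is principal, and apply the construction to their preimages in turn. The morphism stays projective. At the end it is log \'etale everywhere, and so it is toroidal by Lemma \ref{logetale}.

\medskip
\noindent{\bf Step 1.} We solve the problem above $V$. We may assume that $V$ meets $\Sigma$, and we are free to shrink $V$ as long as $V\cap\Sigma$ is unchanged. So we may assume that $h$ is a boundary function, and that Theorem \ref{prep} gives a prepared morphism to $V$.

This morphism respects the flag $0\subset\cL$. By Theorem \ref{step} we can make the subbundle $\cL$ on the source equal to the pull back of $\cL$ on the target. The new morphism respects the flag $\cL\subset\cG$, and a second application of Theorem \ref{step} does the same for $\cG$. By (\ref{crit}), the resulting morphism is log \'etale. All of the centers used are $T$-invariant above $V-\Sigma$.

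\medskip
\noindent{\bf Step 2.} We extend the two sequences of blow ups to $X$ and $Y$, one irreducible center $Z$ at a time. If $Z$ does not lie above $\Sigma$, then it is $T$-invariant at its generic point. As $T$ spans the tangent spaces of the strata, $Z$ is then dense in the closure of a stratum. This closure is a possible center and is $T$-invariant, and we blow it up.

Otherwise $Z$ is a point or a curve above $\Sigma$ (divisors being omitted). A point needs no extension. For a curve, we blow up points above $\Sigma-V$ until the closure of $Z$ is nonsingular and makes SNCs with the preimage of $D_Y$, and then we blow up this closure.

We obtain products of possible blow ups $X_1\to X$ and $Y_1\to Y$. They are log \'etale above $Y-\Sigma$, and above $V$ they are the ones of Step 1.

\medskip
\noindent{\bf Step 3.} We make the rational map $f_1:X_1\dashrightarrow Y_1$ a morphism. For each center $Z$ of $Y_1\to Y$ in turn, replace $X_1$ by the principalization of $I_Z\cO_{X_1}$. This ideal is invertible above $V$ and $T$-invariant above $Y-\Sigma$. So the new blow ups are log \'etale above $V\cup(Y-\Sigma)$.

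Now $f_1$ is log \'etale above $V$ by Step 1. It is log \'etale above $Y-\Sigma$ because $f$, $\Phi$ and $\Psi$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
We argue as in Lemma 1.3.1 \cite{AKMW}. By resolution of singularities \cite{H}, blow ups of nonsingular subvarieties outside of $U$ turn $X$ and $Y$ into proper pairs $X'$ and $Y'$, whose divisors are the complements of $U$.

If two proper varieties share a dense open set $U$, then each has an ideal sheaf, trivial on $U$, whose blow up dominates the other (Corollaire 5.7.12 \cite{RG}). Principalizing such ideals, we find products of possible blow ups $Y''\to Y'$ and $X''\to X'$ such that $Y''$ dominates $X'$ and $X''$ dominates $Y''$. The projective morphism $X''\to X'$ factors through $Y''$, so $X''\to Y''$ is projective. We apply Theorem \ref{main} to it.
\end{proof}

\end{document}
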